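# Twisted Level Crossings of Quantum Spin Chains and the Closing of the Bulk Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian critical points of spin chains are commonly located by a level crossing under twisted boundary conditions, a method derived from first-order perturbation theory in the sine-Gordon model. We study the crossing rigorously on the lattice. For the bond-alternating antiferromagnetic XXZ chain of any spin, a crossing in one large ring of length $L$ forces the gap of every longer periodic ring below $CL^{-1/7}$, and every limit point of crossings is gapless. For $S=1/2$ with arbitrary positive bond strengths, the crossing is unique and linear. For the $S=1$ Heisenberg chain, a crossing between the Haldane and dimer points exists for every even $L\ge36$.

---

This note turns the twisted-boundary method of Kitazawa [1] into exact statements about lattice models. In [1] the chain is replaced by the sine-Gordon model, where a twist by $\pi$ creates two states of half magnetic charge. To first order in the cosine coupling, their energies cross linearly at the Gaussian point. That argument does not show that a given lattice ring has a crossing, that the crossing is unique, or that it implies anything about the infinite chain. We treat these questions without an effective theory. The main results are eqs. (18), (21) and (25).

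For even $L\ge4$, consider the spin-$S$ ring
$$
H(\Phi)=\sum_{j=1}^{L}J_j\Big[-\tfrac12\big(e^{i\varphi_j}S_j^+S_{j+1}^-+{\rm h.c.}\big)+\Delta S_j^zS_{j+1}^z\Big]+D\sum_{j=1}^L(S_j^z)^2 . \tag{1}
$$
Here $J_j=1-\delta(-1)^j$ with $|\delta|\le1$, $\varphi_L=\Phi$, and the other $\varphi_j$ vanish. Rotating every second spin by $\pi$ about $z$ gives the usual antiferromagnetic sign.

Let $M=\sum_jS_j^z$, and let $F$ be the spin reversal $|m_1,\dots,m_L\rangle\mapsto|{-m_1},\dots,-m_L\rangle$, so that $FH(\Phi)F=H(-\Phi)$. Let $E_0$ be the lowest level of $H(0)$ with $M=0$. By the Perron–Frobenius theorem it has a normalized eigenvector $\Omega\ge0$ with $F\Omega=\Omega$, which is unique for $|\delta|<1$.

We write $E_0+\lambda_\pm$ for the lowest level of $H(\pi)$ with $M=0$ and parity $F=\pm1$. Replacing a vector by its modulus shows that $\lambda_\pm\ge0$. A *crossing* is a point where $\lambda_+=\lambda_-$.

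The periodic gap $\gamma_L$ is the difference of the two lowest eigenvalues of $H(0)$ on the whole Hilbert space, counted with multiplicity. Levels with $M\neq0$ are degenerate, so $\gamma_L$ is at most the gap in the sector $M=0$.

We begin by comparing twisted and periodic rings of the same length. Watanabe [2] showed that a gap is insensitive to the twist, assuming that a local operator connects the ground state to the first excited state. Yao and Oshikawa [3] argued for insensitivity from assumptions on a quantum transfer matrix. For a $U(1)$ twist in one dimension, no assumption is needed.

Following Lieb, Schultz and Mattis [4], spread the twist over the ring:
$$
\bar H(\Phi)=V(\Phi)H(\Phi)V(\Phi)^\dagger,\qquad V(\Phi)=\exp\Big(-\frac{i\Phi}{L}\sum_j jS_j^z\Big). \tag{2}
$$
This is (1) with every $\varphi_j=\Phi/L$, so $\|\bar H''(\Phi)\|\le S(S+1)/L$.

Let $\Sigma_k(\Phi)$ be the sum of the $k$ lowest levels with $M=0$. It is $2\pi$-periodic, and it equals the minimum of ${\rm Tr}\,P\bar H(\Phi)$ over rank-$k$ projections $P$ in that sector. Let $\Phi_0$ minimize $\Sigma_k$, and let $P$ be optimal at $\Phi_0$. Then ${\rm Tr}\,P\bar H(\Phi)\ge\Sigma_k(\Phi)\ge\Sigma_k(\Phi_0)$, with equality at $\Phi_0$. The derivative of ${\rm Tr}\,P\bar H(\Phi)$ therefore vanishes there. Every angle is within $\pi$ of $\Phi_0$ modulo $2\pi$, so Taylor's theorem gives
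$$
0\le\Sigma_k(\Phi)-\Sigma_k(\Phi_0)\le kb,\qquad b=\frac{\pi^2S(S+1)}{2L}. \tag{3}
$$
The gap $\Sigma_2-2\Sigma_1$ thus varies by at most $4b$, and
$$
|\lambda_+-\lambda_-|\ge\gamma_L-4b . \tag{4}
$$
*At any crossing, $\gamma_L\le2\pi^2S(S+1)/L$.* Only the bound $\|\bar H''\|=O(1/L)$ was used. Hence (3) holds, with another constant, for every bounded finite-range chain that conserves $M$.

The same gauge relates the crossing to the real quantity $z_L=\langle\Omega,V(2\pi)\Omega\rangle$ of Nakamura and Todo [5], whose sign underlies Tasaki's index [6]. In the state $V(\pi)^\dagger\Omega$, the expectation of $F$ is $z_L$. The expectation of $H(\pi)$ is at most $E_0+b$, because $\langle\Omega,\bar H'(0)\Omega\rangle=0$. Hence
$$
\frac{1+z_L}{2}\,\lambda_++\frac{1-z_L}{2}\,\lambda_-\le b . \tag{5}
$$
If $\gamma_L>6b$, then by (4) the larger of $\lambda_\pm$ exceeds $2b$, and its weight in (5) is less than $1/2$. *So when $\gamma_L>6b$, the lower twisted level has parity ${\rm sign}\,z_L$.* Any path joining two such points with opposite signs of $z_L$ contains a crossing.

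Equation (4) leaves open that a crossing is an accident of one ring length. To exclude this we use partition functions. Assume $\Delta\ge0$. Put $Z_L(\beta,\Phi)={\rm Tr}\,e^{-\beta H(\Phi)}$, traced over the whole Hilbert space, and $Z_L(\beta)=Z_L(\beta,0)$. OpenAI's proof of the Haldane gap [7], which we use in the form given by Lu [8], works with two purities $P_s$ and $P_t$. We also need their combination $X$:
$$
P_s(n,\beta)=\frac{Z_{2n}(\beta)}{Z_n(\beta)^2},\quad
P_t(n,\beta)=\frac{Z_n(2\beta)}{Z_n(\beta)^2},\quad
X=P_s(n,\beta)^2P_t(2n,\beta)=\frac{Z_{2n}(2\beta)}{Z_n(\beta)^4}. \tag{6}
$$

We recall their transfer matrix. Undo the sublattice rotation and take $m$ Trotter slices of width $\epsilon=\beta/m$. For an untwisted bond term $h_j$,
$$
1-\epsilon h_j=\sum_{a=0}^3A_a\otimes A_a,\qquad
(A_0,A_1,A_2,A_3)=\big(1,\ i\sqrt{\epsilon J_j}\,S^x,\ i\sqrt{\epsilon J_j}\,S^y,\ i\sqrt{\epsilon J_j\Delta}\,S^z\big).
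$$
Tracing out one site gives the matrix
$$
K_{\alpha\alpha'}={\rm tr}\prod_{k=1}^m e^{-\epsilon D(S^z)^2}A^{\rm even}_{\alpha_k}A^{\rm odd}_{\alpha'_k},\qquad \alpha,\alpha'\in\{0,1,2,3\}^m .
$$
It is real, since every factor commutes with time reversal. The twist rotates the labels $1,2$ in each slice. This defines a real orthogonal matrix $R_\Phi$, which commutes with $K$ because the trace is invariant under conjugation by $e^{i\Phi S^z}$. Thus
$$
Z_L(\beta,\Phi)=\lim_{m\to\infty}{\rm Tr}\,R_\Phi(KK^{\sf T})^{L/2}. \tag{7}
$$

Suppose that $X>5/8$ for some even $n$ and some $\beta$. Let $L=sn$ be even, with $1\le s\le2$. Work at large finite $m$ and put $Y=\max\{Z_n(\beta)^2,Z_n(2\beta)\}$, which tends to $Z_n(\beta)^2$ as $m\to\infty$. Let $\rho_0\ge\rho_1\ge\dots\ge0$ be the eigenvalues of $(KK^{\sf T})^{n/2}/Y$ at inverse temperature $2\beta$. Then $\sum\rho_i\le1$ and $X_m:=\sum\rho_i^2\to X$.

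We have $\rho_0\ge X_m>1/2$ and $X_m\le\rho_0^2+(1-\rho_0)^2$, so $2\rho_0-1\ge\sqrt{2X_m-1}$. The leading eigenvalue is simple, so $R_\Phi$ acts on its real eigenvector as $\pm1$. By continuity in $\Phi$ it acts as $+1$. Therefore
$$
Z_L(2\beta,\Phi)\ge Y^s\big[\rho_0^s-(1-\rho_0)^s\big],\qquad Z_L(\beta,\Phi)^2\le Z_L(\beta)^2\le Y^s .
$$
The bracket is log-concave in $s$ and equals $2\rho_0-1$ at both $s=1$ and $s=2$. Letting $m\to\infty$, we obtain
$$
\frac{Z_L(2\beta,\Phi)}{Z_L(\beta,\Phi)^2}\ge\sqrt{2X-1}>\frac12 . \tag{8}
$$
A degenerate ground state would make the left side at most $1/2$. *Hence $X>5/8$ implies that $H(\Phi)$ has a nondegenerate ground state for all $\Phi$ and all even $L\in[n,2n]$.* At $\Phi=\pi$ this state has $M=0$ by spin reversal, so there is no crossing.

We also quote the doubling step of [7,8], which uses only the Hermiticity of $H(0)$ and the representation (7). If $P_s(n,\beta)\ge1-p$ and $P_t(2n,\beta)\ge1-q$, then the same bounds hold at $(2n,2\beta)$ with
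$$
p'=g\big((1-p)^2(1-q)\big),\quad q'=g\big((1-q)^2(1-p')\big),\quad g(x)=\frac{(1-x)^2}{2x^2}. \tag{9}
$$
This map sends the square $p,q\le0.01$ into itself.

We now show that a gap in one long ring forces high purity in much shorter rings. Assume
$$
0\le\Delta\le1,\ D\ge0,\qquad\text{or}\qquad \Delta\ge1,\ D\le0 . \tag{10}
$$
This includes the model of [1] for all $\Delta\ge0$. Constants $C$ below depend only on $S$ and on upper bounds for $\Delta$ and $|D|$.

Add a field $-hN$ to $H(0)$, with $N=\sum_jS_j^x$ in the first case of (10) and $N=\sum_j(-1)^jS_j^z$ in the second. In both cases a symmetry of $H(0)$ reverses $N$. We use two published facts about qubit Hamiltonians of the form
$$
-\sum_{k<l}\big(w^1_{kl}\sigma^1_k\sigma^1_l+w^2_{kl}\sigma^2_k\sigma^2_l+w^3_{kl}\sigma^3_k\sigma^3_l\big)-\frac h2\sum_k\sigma_k^3,\qquad w^3_{kl}\ge|w^1_{kl}|,|w^2_{kl}| .
$$
First, the partition function vanishes only at imaginary $h$ (Asano [9]; Suzuki and Fisher [10]). Second, for $h>0$ the ground state is nondegenerate, with gap at least $h$ (Bravyi, Gosset, Liu and Wong [11]; see also Rayudu and Takahashi [12]).

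Both facts apply to $H(0)-hN$, for any nonnegative $J_j$. Write each spin as a sum of $2S$ qubits. In the first case, take $x$ as the third axis and replace $D(S^z)^2$ by $-D[(S^x)^2+(S^y)^2]$. In the second case, rotate the odd sites by $\pi$ about $x$. Then add an isotropic ferromagnetic coupling within each site and send it to infinity, which selects spin $S$. The gap bound passes to this limit, and so does the zero-free property, by Hurwitz's theorem.

The partition function $\mathcal Z(h)={\rm Tr}\,e^{-\beta(H(0)-hN)}$ is even and of exponential type. Hence
$$
\mathcal Z(h)=\mathcal Z(0)\prod_i\big(1+h^2/y_i^2\big),\qquad y_i>0 . \tag{11}
$$

We shall use the filter of quasi-adiabatic continuation [13]. Fix a real, smooth, odd function $w$ with $w(\omega)=1/\omega$ for $|\omega|\ge1$, and write $w(\omega)=\int W(t)e^{i\omega t}dt$. Then $W$ is imaginary and $\int|W(t)|(1+|t|)^kdt<\infty$ for every $k$. Suppose a Hamiltonian $\mathcal H$ has a nondegenerate ground state $\psi$, of energy $E$, with gap at least $\gamma$. For Hermitian $A$ put $A(t)=e^{i\mathcal Ht}Ae^{-i\mathcal Ht}$. Then
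$$
I(A)=\int W(\gamma t)A(t)\,dt\quad\text{is anti-Hermitian, and}\quad I(A)\psi=(\mathcal H-E)^{-1}\big(A-\langle A\rangle\big)\psi . \tag{12}
$$
In particular, the first-order response of $\langle B\rangle$ to a perturbation $A$ is $-\langle[B,I(A)]\rangle$.

Let $e_\ell(h)$ be the ground-state energy per site of the periodic ring of length $\ell$ in a field $0<h\le2$. Let $\ell\ge L$, and let $B$ be the energy term at site $j$. Switch off, linearly, the two bonds that join the segment of radius $\lfloor L/4\rfloor$ around $j$ to the rest of the ring. The gap stays at least $h$ throughout.

The Lieb–Robinson bound [14] gives $\|[B,A(t)]\|\le Ce^{v|t|-L/4}$ for these two bond terms $A$. Splitting the integral in (12) at $|t|=L/8v$ shows that $\langle B\rangle$ changes by at most $C_kh^{-1}(hL)^{-k}$, for any $k$. Its final value depends only on the segment, and not on $\ell$. Thus
$$
|e_\ell(h)-e_{\ell'}(h)|\le C_k\,h^{-1}(hL)^{-k}\qquad(\ell,\ell'\ge L). \tag{13}
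$$

Next suppose that $\gamma_{L'}\ge\gamma$ for one length $L'\ge L$, with $0<\gamma\le1$. On that ring, at zero field, put
$$
G=I(N),\qquad \kappa=\frac1{L'}\big\langle N\Omega,(H(0)-E_0)^{-1}N\Omega\big\rangle .
$$
Use $e^{hG}\Omega$ as a trial state for $H(0)-hN$. Its energy is even in $h$ by symmetry. By (12) and Taylor's theorem, it equals $E_0-L'\kappa h^2$ up to an error of at most $h^4\big(\|{\rm ad}_G^4H(0)\|+\|{\rm ad}_G^3N\|\big)$.

To bound the error, note that the Lieb–Robinson bound writes each evolved spin as a sum over $r\ge0$ of operators of norm at most $Ce^{-r}$, supported within distance $v|t|+r$ of its site. Counting overlapping supports gives
$$
\big\|[N(t_1),[N(t_2),[N(t_3),N(t_4)]]]\big\|\le CL'\big(1+\max_i|t_i|\big)^3 .
$$
Moreover, $\omega w(\omega)-1$ is smooth and compactly supported. Hence $[H(0),G]=N+\gamma\int W_1(\gamma t)N(t)\,dt$ with $W_1$ rapidly decreasing. Integrating over the times bounds both norms by $CL'\gamma^{-6}$.

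On the other hand, letting $\beta\to\infty$ in (11) shows that $e_{L'}$ is convex in $h^2$. Its slope at $h^2=0$ is $-\kappa$, by second-order perturbation theory. Together,
$$
0\le e_{L'}(h)-e_{L'}(0)+\kappa h^2\le Ch^4\gamma^{-6}. \tag{14}
$$

Now choose
$$
h=L^{-20/21},\qquad \beta=\frac{3L\log(2S+1)}{h},\qquad \eta=L^2h^3\gamma^{-6}=L^{-6/7}\gamma^{-6}.
$$
Take $\ell\in\{L,2L\}$ and $\beta'\in\{\beta,2\beta\}$. Let $f_k$ be $\log\mathcal Z(\sqrt k\,h)$ for the ring of length $\ell$ at inverse temperature $\beta'$. For $k\ge1$, the excited states contribute at most $(2S+1)^{2L}e^{-\beta h}=(2S+1)^{-L}$ to $f_k$. Since $hL=L^{1/21}$, the error in (13) is smaller than any power of $L$. So
$$
f_k=-\beta'\ell\,e_{L'}(\sqrt k\,h)+O(1/L),\qquad k=1,2,3 . \tag{15}
$$

It remains to extrapolate to $k=0$. Put $r_i=h^2/y_i^2$. Equations (11), (14) and (15) give
$$
\sum_i\log\Big[1+\frac{r_i^2}{(1+r_i)(1+3r_i)}\Big]=2f_2-f_1-f_3\le C\eta . \tag{16}
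$$
All terms are nonnegative, and a single $r_i\ge1$ would contribute at least $\log(9/8)$. So for small $\eta$ every $r_i<1$, and each term is at least $r_i^2/9$. Also, by (11),
$$
0\le2f_1-f_2-f_0=\sum_i\log\Big[1+\frac{r_i^2}{1+2r_i}\Big]\le\sum_ir_i^2 .
$$
With $e_*=2e_{L'}(h)-e_{L'}(\sqrt2\,h)$, we conclude that
$$
\big|\log Z_\ell(\beta')+\beta'\ell\,e_*\big|\le C\eta . \tag{17}
$$

The terms containing $e_*$ cancel in the ratios (6). Thus there is an $\eta_0>0$ such that $\eta\le\eta_0$ implies $P_s(L,\beta)>0.99$ and $P_t(2L,\beta)>0.99$. By (8), the ring of length $L$ then has no crossing. Taking the contrapositive, we have proved the following.

*In the region (10) there are constants $C$ and $L_0$ such that a crossing in a single ring of length $L\ge L_0$ implies, at the same couplings,*
$$
\gamma_{L'}\le C\,L^{-1/7}\qquad\text{for every even }L'\ge L . \tag{18}
$$

*Moreover, if a point of the region (10) is a limit of crossings with $\Delta\ge0$ and $L\to\infty$, then $\gamma_{L'}\to0$ at that point.*

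To see the second statement, suppose $\gamma_{L'}\ge\gamma>0$ at the limit point for infinitely many $L'$. Fix a length $n$ with $n^{-6/7}\gamma^{-6}\le\eta_0$. The two purities at this length exceed $0.99$. They are continuous in the couplings, so they exceed $0.99$ in a neighbourhood of the point. By (9) and (8), this neighbourhood contains no crossing for any even $L\ge n$, a contradiction.

We turn to uniqueness and linearity. The link between the crossing and the Ashkin–Teller model was stressed in [1]. For $S=1/2$ it is an exact lattice mapping [15,16], which we combine with correlation inequalities. We allow
$$
J_j=\big(1-\delta(-1)^j\big)J_j^0,\qquad|\delta|<1,
$$
with arbitrary $J_j^0>0$ and arbitrary bond anisotropies $\Delta_j\ge0$. In general no self-duality then fixes the crossing point.

Put $u_j=4S_j^xS_{j+1}^x$ and $v_j=4S_j^yS_{j+1}^y$, and include the sign $\varepsilon=e^{i\Phi}=\pm1$ in $u_L$ and $v_L$. Up to a constant,
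$$
H=-\tfrac14\sum_jJ_j\,(u_j+v_j+\Delta_ju_jv_j).
$$
The operator $u_j$ anticommutes with $v_{j\pm1}$, and all other pairs commute. Let $d$ be the dimer state with $u_{2i}=v_{2i}=1$ for all $i$. It has $M=0$. For Ising variables $\sigma_i,\tau_i=\pm1$, with $1\le i\le L/2$, define
$$
|\sigma,\tau\rangle=\prod_iv_{2i-1}^{(1-\sigma_i)/2}\,u_{2i-1}^{(1-\tau_i)/2}\,d .
$$
Flipping all $\sigma_i$, or all $\tau_i$, multiplies this vector by $\varepsilon$. Up to these identifications, the vectors form an orthonormal basis of the space $F=F'=\varepsilon$, where $F=\prod_j2S_j^x$ and $F'=\prod_j2S_j^y$. On this space $H$ acts as
$$
H_{\rm AT}=-\tfrac14\sum_i\Big[J_{2i-1}\big(\hat\sigma_i+\hat\tau_i+\Delta_{2i-1}\hat\sigma_i\hat\tau_i\big)
+J_{2i}\big(\sigma_i\sigma_{i+1}+\tau_i\tau_{i+1}+\Delta_{2i}\,\sigma_i\sigma_{i+1}\tau_i\tau_{i+1}\big)\Big], \tag{19}
$$
restricted to the sector where both global flips equal $\varepsilon$. Here $\hat\sigma_i$ and $\hat\tau_i$ flip one Ising spin.

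In the eigenbasis of all $\hat\sigma_i,\hat\tau_i$, each sector is irreducible and has nonpositive off-diagonal elements. Its lowest state is therefore nondegenerate and positive. That state overlaps the all-up configuration $\Uparrow$, which corresponds to $d$. Being an eigenvector of $M^2$, it has $M=0$.

Conversely, $F'=F$ when $M=0$. So the lowest levels of the two sectors are $E_0$ for $\varepsilon=1$ and $E_0+\lambda_-$ for $\varepsilon=-1$. In particular, $\lambda_-$ is analytic in the couplings. It is strictly positive, since the Perron–Frobenius theorem in the $\sigma,\tau$ basis makes the overall ground state of (19) unique and even.

Let $\mathbf 1$ be the sum of all Ising configurations. Both $\mathbf 1$ and $\sigma_1\tau_1\mathbf 1$ belong to the eigenbasis just used, so they overlap the lowest states of their sectors. Hence
$$
\lambda_-=-\lim_{\beta\to\infty}\frac1\beta\log
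\frac{\langle\Uparrow,e^{-\beta H_{\rm AT}}\sigma_1\tau_1\mathbf 1\rangle}{\langle\Uparrow,e^{-\beta H_{\rm AT}}\mathbf 1\rangle}. \tag{20}
$$

After a Trotter decomposition, the ratio in (20) is a spin correlation of a classical ferromagnet. Only the couplings in the time direction need checking. For $a>0$ and $a'\ge0$, put $c=\cosh a$, $s=\sinh a$ and $k=\tanh a'$. The entries of $\exp[a(\hat\sigma+\hat\tau)+a'\hat\sigma\hat\tau]$ with zero, one and two flips are proportional to
$$
w_0=c^2+ks^2,\qquad w_1=cs(1+k),\qquad w_2=s^2+kc^2 .
$$
The two-spin coupling $\frac14\log(w_0/w_2)$ is nonnegative because $w_0-w_2=1-k$. The four-spin coupling $\frac14\log(w_0w_2/w_1^2)$ is nonnegative because $w_0w_2-w_1^2=k$.

The second Griffiths inequality [17] says that correlations of such a ferromagnet are nondecreasing in every coupling. So $\lambda_-$ is nonincreasing in each even-bond coupling $J_{2i}$. It is also homogeneous of degree one in all the $J_j$. Therefore $\lambda_-/(1+\delta)$ is nondecreasing in $\delta$.

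Conjugation by $2S_1^z$ moves the twist to bond 1 and reverses $F$. So the same argument applies to $\lambda_+$ with even and odd bonds exchanged, and $\lambda_+/(1-\delta)$ is nonincreasing. We obtain
$$
\frac{d}{d\delta}\log\frac{\lambda_-}{\lambda_+}\ \ge\ \frac{2}{1-\delta^2}. \tag{21}
$$

The right side is not integrable at either endpoint. *Thus for $S=1/2$, every even $L\ge4$, and all $J_j^0>0$ and $\Delta_j\ge0$, there is exactly one crossing $\delta_L\in(-1,1)$, and it is linear.* The slope of $\lambda_--\lambda_+$ there is at least $2\lambda_+/(1-\delta_L^2)>0$. Integrating (21), the levels at any single value of $\delta$ also enclose the crossing:
$$
|{\rm artanh}\,\delta_L-{\rm artanh}\,\delta|\le\tfrac12\big|\log(\lambda_-/\lambda_+)\big| .
$$

For $S=1$ even the existence of a crossing is not evident, since both dimer limits have even parity. We need the parity at the uniform Heisenberg point $\delta=0$, $\Delta=1$, $D=0$. Tasaki [18] found the nontrivial index of the gapped infinite chain by using open chains with boundary fields. We work directly on the twisted ring, for any integer $S$.

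We first show that some ground state of $\bar H(\Phi)$ overlaps the Néel state $\nu$, defined by $m_j=(-1)^jS$. This is an instance of the Lee–Yang property of ground states [9,10,19]. We include the proof because the couplings are complex.

Split each spin into $2S$ qubits. Label a qubit state $0$ if it agrees with $\nu$, and $1$ otherwise. To an operator $A$ associate the polynomial
$$
Q_A(\zeta,\xi)=\sum_{\mathbf s,\mathbf s'}\langle\mathbf s|A|\mathbf s'\rangle\,\zeta^{\mathbf s}\xi^{\mathbf s'},
$$
and call $A$ *zero-free* if $Q_A\neq0$ whenever all variables lie in the open unit disc.

Each two-qubit term of $\bar H(\Phi)$ is $1/4$ minus the projection onto a vector $|00\rangle+e^{i\theta}|11\rangle$. After absorbing the phase into the variables, the polynomial of its Boltzmann factor is proportional to
$$
(1+\zeta_1\xi_1)(1+\zeta_2\xi_2)+c\,(1+\zeta_1\zeta_2)(1+\xi_1\xi_2),\qquad c>0 . \tag{22}
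$$
The ratio of the two products is $\mu(\xi_1)/\mu(\zeta_2)$, where $\mu(x)=(1+\zeta_1x)/(1+\xi_2x)$. The map $\mu$ sends the unit disc to a disc or a point that does not contain $0$. By convexity the ratio is never a negative real number, so (22) does not vanish.

Products of invertible zero-free operators are zero-free. Indeed, $Q_{AB}$ is obtained from $Q_AQ_B$ by one replacement
$$
c_0+c_1\xi+c_2\zeta+c_3\xi\zeta\ \mapsto\ c_0+c_3
$$
for each qubit. Setting $\xi=\zeta$ shows that $c_0\ne0$ and $|c_3|\le|c_0|$. So $c_0+tc_3\neq0$ for $|t|<1$, and Hurwitz's theorem applies as $t\to1$.

By the Trotter formula and Hurwitz's theorem, $e^{-\beta\bar H(\Phi)}$ is zero-free. Setting the variables of each site equal restricts it to the spin-$S$ space. Normalize and let $\beta\to\infty$. Hurwitz's theorem shows that the polynomial of the ground-state projection $\Pi_\Phi$ has no zeros in the polydisc. Its value at the origin gives
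$$
\langle\nu,\Pi_\Phi\,\nu\rangle>0 . \tag{23}
$$

Now suppose that the ground state is nondegenerate for every $\Phi$. The one-site translation $T$ commutes with $\bar H(\Phi)$ and fixes $\Omega$. By continuity it also fixes the ground state $\psi$ of $\bar H(\pi)$.

In the gauge (2), the parity operator is $V(\pi)FV(\pi)^\dagger=V(2\pi)F$. Since $V(2\pi)\nu=(-1)^S\nu$ and $F\nu=T\nu$,
$$
\langle\nu,V(2\pi)F\psi\rangle=(-1)^S\langle\nu,\psi\rangle . \tag{24}
$$
By (23) the overlap is nonzero, so the twisted ground state has parity $(-1)^S$.

For $S=1$, the nondegeneracy follows from (8) and the certificate of [7]. As stated in [8], at $(n,\beta)=(36,49/4)$ one may take $p=0.047916$ and $q=0.181521$. Under (9) these values remain below $0.072$ and $0.182$, and they enter the square $p,q\le0.01$ after six steps [8]. Hence
$$
X\ge0.928^2\times0.818>0.70>5/8
$$
at every scale $n=36\cdot2^k$. The intervals $[n,2n]$ cover all lengths from 36 on. Therefore, at the $S=1$ Heisenberg point,
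$$
\lambda_-<\lambda_+\qquad\text{for every even }L\ge36 . \tag{25}
$$

At $\delta=1$ the twisted bond is absent and the ground state is a unique product of singlets, so $\lambda_+=0<\lambda_-$. Continuity and the results above now give the following.

*For every even $L\ge36$, the $S=1$ bond-alternating Heisenberg ring has a crossing $\delta_L\in(0,1)$. At every such crossing $\gamma_L\le4\pi^2/L$, and for large $L$ the bound (18) holds for all longer rings. The chain is gapless at every limit point of the $\delta_L$.*

These limit points lie strictly between $0$ and $1$, since both endpoints are gapped. For sufficiently large $D$, the ground state is close to $|0\cdots0\rangle$ and has even parity. So the path from the Heisenberg point to large $D$ also contains a crossing for every even $L\ge36$, and (18) applies along it as well.

Equation (25) also determines the Berry phase of the twist. Transport the ground state of $H(\Phi)$ in parallel from $0$ to $\pi$, and continue it to negative $\Phi$ by applying $F$. The holonomy is then the twisted parity, $-1$. This proves, for every even $L\ge36$, the value $\pi$ found numerically by Hirano, Katsura and Hatsugai [20].

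We close with what has not been proved. For $S\ge1$ we have not shown that the crossing is unique or linear, and convergence of $\delta_L$ to a single point follows only if the gapless point is unique. At $\Delta=0.5$, the value studied in [1], the bounds (4) and (18) apply to crossings, but their existence remains a numerical observation. The exponent $1/7$ is not expected to be optimal, and a vanishing gap does not identify the universality class. Finally, (25) and its consequences depend on the computer-assisted certificate of [7], which we have not recomputed. The other results use no numerical input.
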